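\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Positive Product Formulas beyond the Jacobi Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite-dimensional family of weights on $[-1,1]$ whose orthogonal polynomials have a positive product formula with unit (the hypergroup property) is constructed. The property is first established for the Kesten--McKay weights by means of an explicit positive kernel. It is then shown to persist under all small smooth even perturbations, and to hold on a nonempty open set of weights of the form $\sqrt{(1-x)/(1+x)}\,e^{V(x)}$. The property is thus not peculiar to the Jacobi polynomials and their quadratic transforms. A necessary condition on the scattering phase is also derived. The free Meixner laws with the hypergroup property are classified, and so are the continuous $q$-ultraspherical polynomials for small $q$.

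\medskip\noindent
\emph{Key words:} product formulas; hypergroup property; Markov sequences; Kesten--McKay law

\noindent
\emph{Mathematics Subject Classification:} 42C05; 33C47; 43A62
\end{abstract}

\section{Introduction}

Much of the harmonic analysis of the classical orthogonal polynomials (OPs) rests on their product formulas. Let $\mu$ be a probability measure with infinite compact support $X\subset\mathbb{R}$, and let $p_n$ be its orthonormal polynomials. One says that $\mu$ has the \emph{hypergroup property} at a point $e\in X$ \cite{BH,CGL} if the polynomials $P_n=p_n/p_n(e)$ are well defined and if, for all $x,y\in X$, there is a probability measure $m_{x,y}$ on $X$ such that
\begin{gather}\label{PF}
P_n(x)P_n(y)=\int_X P_n(t)\,dm_{x,y}(t),\qquad n=0,1,2,\ldots.
\end{gather}
The rule $\delta_x*\delta_y=m_{x,y}$ then defines a positive convolution with unit $\delta_e$. Formula \eqref{PF} also solves the \emph{Markov sequence problem}, which asks for the eigenvalues of all self-adjoint Markov operators having the $p_n$ as eigenfunctions.

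For the ultraspherical polynomials, \eqref{PF} is Gegenbauer's formula, and the Markov sequences were found by Bochner \cite{Boc}. Gasper \cite{Gas1,Gas2} proved that the Jacobi weight $(1-x)^\alpha(1+x)^\beta$ has the hypergroup property at $1$ exactly when $\alpha\ge\beta$ and either $\beta\ge-1/2$ or $\alpha+\beta\ge0$. Laine \cite{Lai} treated the generalized Chebyshev polynomials, which arise from the Jacobi polynomials by a quadratic transformation. In the converse direction, Connett and Schwartz \cite{CS1,CS2} showed that \eqref{PF} characterizes the Jacobi polynomials if one adds a locality condition on $m_{x,y}$ as $x\to e$.

This leaves the question of whether, on an interval, the hypergroup property by itself forces the polynomials to be of Jacobi type. To our knowledge, the examples of Gasper and Laine have remained the only ones. Positive product formulas are known on a discrete support \cite{Koo}. They are also known for the continuous $q$-ultraspherical polynomials \cite{RV} and for the polynomials of distance-transitive graphs \cite{Voi}, but there the normalization is taken at a point outside the support, so that the convolution has no unit in $X$. The situation is very different for the dual property, the nonnegativity of the linearization coefficients, for which general criteria are available \cite{Ask,Szw}.

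In this paper, the question is answered in the negative. The hypergroup property is established for the two weights
\begin{gather}\label{weights}
w_a(x)=\frac{\sqrt{1-x^2}}{(1+a)^2-4ax^2},\qquad
\widetilde w_a(x)=\sqrt{\frac{1-x}{1+x}}\;\frac{1}{1-2ax+a^2},\qquad 0<a<1.
\end{gather}
For $a=1/(d-1)$, the first one is the Kesten--McKay density \cite{Kes,McK} of the $d$-regular tree. Moreover, the property is shown to be \emph{stable}. It holds for $w_ae^V$ when $V$ is even and small in $C^{14}[-1,1]$, and for $\widetilde w_ae^V$ when $V$ is any function that is small in $C^{14}[-1,1]$. The solutions of \eqref{PF} hence depend on an arbitrary function, and they cannot be listed in finitely many finite-parameter families. This remains so if nonnegative linearization is required in addition.

The outline is as follows. In Section~\ref{s2}, we review the kernel of a product formula and the asymptotics of OPs with smooth weights. In Section~\ref{s3}, we compute the kernel of the Kesten--McKay polynomials. In Section~\ref{s4}, we prove the stability theorem. In Section~\ref{s5}, we derive necessary conditions for \eqref{PF}. In Section~\ref{s6}, we apply these results to the free Meixner laws, the continuous $q$-ultraspherical polynomials and exponential weights. Some remaining questions are mentioned at the end.

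\section{Product formulas and their kernels}\label{s2}

We begin with some standard consequences of \eqref{PF}. Taking $x=y$ gives $\max_X|P_n|^2\le\max_X|P_n|$, so that $|P_n|\le1$ on $X$. The case $n=1$ shows that $e$ is the largest or the smallest point of $X$. One also has $p_n(e)^2\ge1$, and Bessel's inequality $\mu(\{e\})\sum_n p_n(e)^2\le1$ then shows that $e$ is not an isolated point of $X$.

By weak compactness, it suffices to verify \eqref{PF} for a dense set of pairs $(x,y)$. If the sequence $p_n(x)p_n(y)/p_n(e)$ is square summable, then
\begin{gather}\label{K}
K(x,y,t)=\sum_{n\ge0}\frac{p_n(x)p_n(y)p_n(t)}{p_n(e)}
\end{gather}
converges in $L^2(d\mu(t))$. By the Weierstrass theorem, $K\,d\mu$ is then the only signed measure on $X$ that satisfies \eqref{PF}, and its total mass is $1$.

If $\mu$ is symmetric and $X=[-1,1]$, one has $P_{2n}(x)=\widetilde P_n(2x^2-1)$, where the $\widetilde P_n$ are the OPs of the image $\widetilde\mu$ of $\mu$ under $x\mapsto2x^2-1$ \cite{Chi}. The hypergroup property and nonnegative linearization therefore pass from $\mu$ to $\widetilde\mu$. Up to a constant factor, this map sends $w_a(x)e^{V(2x^2-1)}$ to $\widetilde w_a(x)e^{V(x)}$.

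Let now $d\mu$ be proportional to $\sqrt{1-x^2}\,e^{W(x)}dx$, with $W\in C^{14}[-1,1]$ real, and let $e=1$. The following description of the $p_n$ belongs to the classical theory of Szeg\H{o}, Baxter and Geronimo--Case \cite{Bax,GC,Sze}. We derive it because uniform error bounds will be needed.

Put $x=\cos\theta$ and $z=e^{i\theta}$. Let $\mathcal{A}_k$ be the Banach algebra of series $f=\sum_{j\in\mathbb{Z}}f_jz^j$ with real coefficients and finite norm $\|f\|_k=\sum_j(1+|j|)^k|f_j|$. Write $\bar f(z)=f(1/z)$, and let $\Pi$ be the projection on the strictly positive powers of $z$. By the Cauchy--Schwarz inequality, $W(\cos\theta)=\sum_{j\ge0}W_j\cos j\theta$ lies in $\mathcal{A}_{13}$, with norm at most a constant times $\|W\|_{C^{14}}$. We define
\begin{gather*}
h(z)=\exp\Big({-\frac12}\sum_{j\ge1}W_jz^j\Big),\qquad
\delta(\theta)=\frac12\sum_{j\ge1}W_j\sin j\theta,\qquad c=1+\delta'(0).
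\end{gather*}
Then $d\mu$ is proportional to $\sin^2\theta\,|h|^{-2}d\theta$, and $\bar h=|h|e^{i\delta}$. We call $\delta$ the \emph{phase}. Let also
\begin{gather*}
\sigma=h/\bar h=\sum_j\sigma_jz^j,\qquad N=\sum_{j\ge3}(1+j)^{13}|\sigma_j|,\qquad \sigma^{(n)}=\Pi\big(z^{-2n-2}\sigma\big).
\end{gather*}
One has $\|\sigma^{(n)}\|_3\le N(n+1)^{-10}$. When $N(n+1)^{-10}\le1/2$, the contraction principle gives a solution $Y_n\in\Pi\mathcal{A}_3$ of
\begin{gather}\label{March}
Y_n=\Pi\big(\sigma^{(n)}(1+\bar Y_n)\big)=\Pi\big(z^{-2n-2}\sigma(1+\bar Y_n)\big).
\end{gather}
If $\rho_n$ denotes the constant term of $z^{-2n-2}\sigma(1+\bar Y_n)$, then
\begin{gather}\label{Ybound}
\|Y_n\|_3\le\frac{2N}{(n+1)^{10}},\qquad |\rho_0-\sigma_2|\le N,\qquad |\rho_n|\le\frac{2N}{(n+1)^{10}}\quad(n\ge1).
\end{gather}
Consider the function
\begin{gather*}
f_n=z^{n+1}\bar h\,(1+Y_n)-z^{-n-1}h\,(1+\bar Y_n).
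\end{gather*}
By \eqref{March}, the series $z^{-n-1}f_n$ has no positive powers, and its constant term is $1-\rho_n$. Since $\bar f_n=-f_n$, the quotient $f_n/(z-z^{-1})$ is a polynomial $2^n(1-\rho_n)x^n+\cdots$. On the other hand, $f_n/|h|^2$ contains no power $z^j$ with $|j|\le n$, and its coefficients at $z^{\pm(n+1)}$ are $\pm1$. The polynomial is hence orthogonal to those of lower degree. Moreover, the mean of $|f_n/h|^2$ on the circle is $2(1-\rho_n)$, which is positive since $f_n\ne0$.

Let $u_n(\theta)$ be the positive multiple of $p_n(\cos\theta)\sin\theta/|h|$ that has norm $1$ in $L^2((0,\pi),\frac2\pi d\theta)$. These odd functions form an orthonormal basis, and we have shown that
\begin{gather}\label{un}
u_n=\frac{s_n}{\sqrt{1-\rho_n}},\qquad s_n(\theta)=\sin\big((n+1)\theta+\delta(\theta)\big)+e_n(\theta),\qquad e_n=\im\big(z^{n+1}e^{i\delta}Y_n\big).
\end{gather}
Up to a positive factor, the kernel \eqref{K} at $(\cos\theta,\cos\varphi,\cos\psi)$ equals
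\begin{gather}\label{calK}
\K(\theta,\varphi,\psi)=\sum_{n\ge0}\frac{u_n(\theta)u_n(\varphi)u_n(\psi)}{u_n'(0)}.
\end{gather}

We shall also write $(\theta_1,\theta_2,\theta_3)$ for $(\theta,\varphi,\psi)$. For $\ep\in\{\pm1\}^3$, let $[\ep]=\ep_1\ep_2\ep_3$, $\ep\cdot\theta=\sum_j\ep_j\theta_j$ and $\ep\cdot f=\sum_j\ep_jf(\theta_j)$. In this notation,
\begin{gather}\label{sines}
\sin\theta_1\sin\theta_2\sin\theta_3=-\frac18\sum_\ep[\ep]\sin(\ep\cdot\theta).
\end{gather}
A point is called \emph{regular} if no $\ep\cdot\theta$ lies in $2\pi\mathbb{Z}$. Since $u_n'(0)=n+O(1)$, it follows from \eqref{Ybound} and \eqref{un} that
\begin{gather}\label{rough}
\K=\sum_{n\ge1}\frac1n\prod_{j=1}^3\sin\big(n\theta_j+\delta(\theta_j)\big)+\text{a continuous function}.
\end{gather}
By \eqref{sines}, this series converges locally uniformly at the regular points. We arrive at the following criterion.

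\begin{proposition}\label{crit}
Let $W\in C^{14}[-1,1]$. The weight $\sqrt{1-x^2}\,e^{W}$ has the hypergroup property at $1$ if and only if $\K\ge0$ at all regular points of $(0,\pi)^3$.
\end{proposition}

\begin{proof}
For $x,y\in(-1,1)$, the coefficients in \eqref{K} are $O(1/n)$. Thus $m_{x,y}$ exists exactly when $K(x,y,\cdot)\ge0$ almost everywhere. It remains to use the continuity of $\K$ at the regular points.
\end{proof}

The kernel $\K$ is symmetric in its three arguments. If $W$ is even, then $u_n(\pi-\theta)=(-1)^nu_n(\theta)$, and $\K$ is also unchanged when two of the angles are replaced by their supplements. These symmetries preserve the tetrahedron
\begin{gather*}
\Delta=\{\theta<\varphi+\psi,\ \ \varphi<\theta+\psi,\ \ \psi<\theta+\varphi,\ \ \theta+\varphi+\psi<2\pi\}.
\end{gather*}
They bring any regular point of $(0,\pi)^3\setminus\Delta$ into the region $\psi>\theta+\varphi$.

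\section{Kesten--McKay polynomials}\label{s3}

In this section we evaluate the kernel of the weight $w_a$, $0\le a<1$, in a form that exhibits its positivity.

One has $h=1-az^2$, so that $N=0$, $Y_n=0$, $\rho_0=-a$, $\rho_n=0$ for $n\ge1$, and
\begin{gather*}
c=\frac{1+a}{1-a}\ge1,\qquad s_n=\frac{1-a}{|h|}\,y_n,\qquad y_n(\theta)=\cos\theta\sin n\theta+c\sin\theta\cos n\theta.
\end{gather*}
In terms of the Chebyshev polynomials, this means that
\begin{gather}\label{Pn}
P_n(x)=\frac{U_n(x)+(c-1)T_n(x)}{n+c}.
\end{gather}
The kernel \eqref{calK} becomes
\begin{gather}\label{Z}
\K=\frac{(1-a)^3}{\prod_j|h(e^{i\theta_j})|}\,Z(c),\qquad
Z(c)=\frac{c(c+1)}2\prod_j\sin\theta_j+\sum_{n\ge1}\frac{\prod_jy_n(\theta_j)}{n+c}.
\end{gather}
We fix a regular point of $(0,\pi)^3$ and study $Z$ as a function of $c$. Let $\chi=1$ in $\Delta$ and $\chi=0$ outside. From \eqref{sines} and the series $\sum_{n\ge1}n^{-1}\sin n\omega=(\pi-\omega)/2$, $0<\omega<2\pi$, one has $Z(1)=\pi\chi/4$.

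Write $y_n=v_n+(n+c)\sin\theta\cos n\theta$, where $v_n(\theta)=\cos\theta\sin n\theta-n\sin\theta\cos n\theta$ does not depend on $c$. Then
\begin{gather*}
\frac{\prod_jy_n(\theta_j)}{n+c}=H_n(c)+\frac{\prod_jv_n(\theta_j)}{n+c},
\end{gather*}
where $H_n(c)$ is a quadratic polynomial in $c$ whose coefficients are combinations of the $n^ke^{in\,\ep\cdot\theta}$. Each of these terms has Abel sum zero over $n\in\mathbb{Z}$. Since $H_{-n}(-c)=H_n(c)$, the part of $H_n(c)$ that is even in $c$ is also even in $n$. Its Abel sum over $n\ge1$ is therefore $-\frac12H_0(c)=-\frac12c^2\prod_j\sin\theta_j$. It follows that
\begin{gather}\label{Zsplit}
Z(c)=Bc+\lim_{r\downarrow0}\sum_{n\ge1}e^{-rn}\frac{\prod_jv_n(\theta_j)}{n+c},
\end{gather}
with $B$ independent of $c$.

Let $\omega_\ep\in(0,2\pi)$ be the residue of $\ep\cdot\theta$ modulo $2\pi$. For integer $n$, one has $\prod_jv_n(\theta_j)=(-1)^n\Phi(n)$, where
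\begin{gather*}
\Phi(t)=\frac i8\sum_\ep e^{it(\omega_\ep-\pi)}\prod_j(\ep_j\cos\theta_j-it\sin\theta_j).
\end{gather*}
The entire function $\Phi$ is odd, since $\omega_{-\ep}=2\pi-\omega_\ep$. We use the alternating Abel--Plana formula
\begin{gather*}
\sum_{n\ge0}(-1)^nf(n)=\frac{f(0)}2+i\int_0^\infty\frac{f(is)-f(-is)}{2\sinh\pi s}\,ds.
\end{gather*}
It holds if $f$ is holomorphic for $\operatorname{Re}t\ge0$ and is $O(e^{-b_1\operatorname{Re}t+b_2|\im t|})$ there, with $b_1>0$ and $b_2<\pi$. As $|\omega_\ep-\pi|<\pi$, it applies to $f(t)=e^{-rt}\Phi(t)/(t+c)$. Letting $r\downarrow0$ by dominated convergence, we find from \eqref{Zsplit} that
\begin{gather*}
\frac{Z(c)}c=B-\frac18\int_0^\infty\frac{\Sigma(s)\,ds}{(c^2+s^2)\sinh\pi s},\qquad
\Sigma(s)=\sum_\ep e^{s(\pi-\omega_\ep)}\prod_j(s\sin\theta_j+\ep_j\cos\theta_j).
\end{gather*}
The constant $B$ is eliminated by subtracting the case $c=1$. Since
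\begin{gather*}
\int_0^\infty\frac{c(c^2-1)\,ds}{(1+s^2)(c^2+s^2)}=\frac\pi2(c-1),
\end{gather*}
the outcome is
\begin{gather}\label{Zint}
Z(c)=\frac\pi4\chi+c(c^2-1)\int_0^\infty\frac{F(s)\,ds}{(1+s^2)(c^2+s^2)},\qquad F(s)=\frac\chi2+\frac{\Sigma(s)}{8\sinh\pi s}.
\end{gather}

We now show that $F\ge0$. For $s>0$, introduce
\begin{gather}\label{xi}
\xi(\theta)=\frac{s\sin\theta\cosh s\theta-\cos\theta\sinh s\theta}{\sinh\pi s}=\frac{1+s^2}{\sinh\pi s}\int_0^\theta\sinh st\,\sin t\,dt,\qquad \xi^*(\theta)=\xi(\pi-\theta).
\end{gather}
Both functions are positive on $(0,\pi)$. Their sum equals $1$ at $0$ and at $\pi$, decreases on $(0,\pi/2)$ and increases on $(\pi/2,\pi)$. Hence
\begin{gather}\label{sum1}
\xi+\xi^*\le1.
\end{gather}
The factors $b_\pm(\theta)=(s\sin\theta\pm\cos\theta)e^{\mp s\theta}$ that occur in $\Sigma$ satisfy
\begin{gather*}
b_++b_-=2\xi\sinh\pi s,\qquad e^{\pi s}b_++e^{-\pi s}b_-=2\xi^*\sinh\pi s,
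\end{gather*}
or equivalently
\begin{gather}\label{basis}
(b_+,b_-)=\xi^*\cdot(1,-1)+\xi\cdot(-e^{-\pi s},e^{\pi s}).
\end{gather}
Write $\xi_j=\xi(\theta_j)$ and $\xi_j^*=\xi^*(\theta_j)$. If $\psi>\theta+\varphi$, then $|\ep\cdot\theta|<2\pi$ and $\ep\cdot\theta$ has the sign of $\ep_3$. Thus $\Sigma=\sum_\ep e^{\ep_3\pi s}\prod_jb_{\ep_j}(\theta_j)$ factorizes, and
\begin{gather}\label{Fout}
F(s)=\xi_1\xi_2\xi_3^*\sinh^2\pi s,\qquad \psi>\theta+\varphi.
\end{gather}
In $\Delta$, one has again $|\ep\cdot\theta|<2\pi$, but $\ep\cdot\theta$ has the sign of $\ep_1+\ep_2+\ep_3$. Hence
\begin{gather*}
\Sigma=\sum_\ep e^{\pi s\,\sgn(\ep_1+\ep_2+\ep_3)}\prod_jb_{\ep_j}(\theta_j).
\end{gather*}
This is a symmetric trilinear form in the three vectors $(b_+(\theta_j),b_-(\theta_j))$. Let us evaluate it on the two basis vectors in \eqref{basis}. Its value is $-4\sinh\pi s$ if the second vector occurs an even number of times, and $4\sinh\pi s\cosh\pi s$ otherwise. In $\Delta$ we therefore have
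\begin{align}
2F(s)={}&1-\big(\xi_1^*\xi_2^*\xi_3^*+\xi_1^*\xi_2\xi_3+\xi_1\xi_2^*\xi_3+\xi_1\xi_2\xi_3^*\big)\nonumber\\
&+\big(\xi_1\xi_2\xi_3+\xi_1\xi_2^*\xi_3^*+\xi_1^*\xi_2\xi_3^*+\xi_1^*\xi_2^*\xi_3\big)\cosh\pi s.\label{Fin}
\end{align}
These computations yield our first main result.

\begin{theorem}\label{KM}
For $0\le a<1$, the weights $w_a$ and $\widetilde w_a$ have the hypergroup property at $1$. The kernel of the polynomials \eqref{Pn} is
\begin{gather*}
K(\cos\theta,\cos\varphi,\cos\psi)=\frac{2Z(c)}{c(c+1)\sin\theta\sin\varphi\sin\psi},
\end{gather*}
with $Z(c)$ given by \eqref{Zint}, \eqref{Fout} and \eqref{Fin}. One has $Z(c)\ge\pi/4$ in $\Delta$. If $a>0$, then $Z(c)>0$ at every regular point of $(0,\pi)^3$.
\end{theorem}

\begin{proof}
The first bracket in \eqref{Fin} is at most $\prod_j(\xi_j+\xi_j^*)$, which is at most $1$ by \eqref{sum1}. Thus $F>0$ in both regions, and Proposition~\ref{crit} applies. The factor relating $K$ to $Z$ is fixed by the term $n=0$. The quadratic map gives the statement on $\widetilde w_a$.
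\end{proof}

For $a=1/(d-1)$, $d\ge3$, the tempered spherical functions of the $d$-regular tree \cite{Car} are $\phi_x(n)=(d-1)^{-n/2}(1+n/c)P_n(x)$, $x\in[-1,1]$. The product formula of \cite{Voi} expands $\phi_x\phi_y$. Theorem~\ref{KM} shows that $\phi_x\phi_y/\phi_1$ is still positive definite.

We record one more identity. Let $z_1=e^{-i\theta}$, $z_2=e^{-i\varphi}$, $z_3=e^{i(\theta+\varphi)}$ and
\begin{gather*}
\mathsf{C}=\cos\tfrac\theta2\cos\tfrac\varphi2\cos\tfrac{\theta+\varphi}2,\qquad \mathsf{S}=\sin\tfrac\theta2\sin\tfrac\varphi2\sin\tfrac{\theta+\varphi}2.
\end{gather*}
Since $z_1z_2z_3=1$ and $z_1+z_2+z_3=4\mathsf{C}-1-4i\mathsf{S}$, one has
\begin{gather}\label{triple}
\prod_j(1-bz_j)=(1-b)\big((1+b)^2-4b\mathsf{C}\big)+4ib(1+b)\mathsf{S}.
\end{gather}
Taking $b=a$ and doubling the angles, we see that the phase of $w_a$ obeys
\begin{gather}\label{defect}
\sin\big(\delta(\theta)+\delta(\varphi)-\delta(\theta+\varphi)\big)=\frac{4a(1+a)\sin\theta\sin\varphi\sin(\theta+\varphi)}{|h(z_1)h(z_2)h(z_3)|}.
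\end{gather}

\section{Stability of the product formula}\label{s4}

In this section, we show that the kernel stays positive when $w_a$ is replaced by $w_ae^V$, with $V$ real, even and small. The unperturbed kernel is unbounded near the faces of $\Delta$ and tends to zero at the faces of the cube, so that pointwise relative estimates are needed.

Fix $a_1\in(0,1)$, let $0<a\le a_1$, and put $\nu=\|V\|_{C^{14}}$. The symbols of Section~\ref{s2} now refer to $w_ae^V$, and a superscript $0$ marks their values for $V=0$. The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $a_1$, and $\nu$ is kept below a threshold that depends only on $a_1$. Our aim is to prove that $D=\K-\K^0$ satisfies
\begin{gather}\label{goal}
|D|\lesssim\frac\nu a\,\K^0
\end{gather}
at all regular points of $(0,\pi)^3$. Using the symmetries, we order the angles by their distance to $\{0,\pi\}$ and make the first two at most $\pi/2$. We may thus assume that
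\begin{gather*}
0<\theta\le\varphi\le\psi\le\pi-\varphi,\qquad\text{and we put}\qquad\tau=|\psi-\theta-\varphi|.
\end{gather*}
Such points lie in the polytope $\Omega=\{|\theta_1|+|\theta_2|+|\theta_3|\le3\pi/2\}$. We denote by $\|f\|_*$ the supremum on $\Omega$ of the partial derivatives of $f$ of order at most $3$ in each variable.

\subsection{Decomposition of the kernel}

Since $\|\log(h/h^0)\|_{13}\lesssim\nu$ and $N^0=0$, the quantities $\|\sigma-\sigma^0\|_{13}$, $N$, $\|\delta-\delta^0\|_{C^3}$ and $|c-c^0|$ are all $O(\nu)$. In particular, \eqref{Ybound} and \eqref{un} hold for all $n\ge0$. Write
\begin{gather*}
\K=\sum_{n\ge0}\frac1{n+c}\prod_j\sin\big((n+1)\theta_j+\delta(\theta_j)\big)+\sum_{n\ge0}r_n,
\end{gather*}
where $r_n$ is the difference of the $n$-th terms. Each sine has $C^3$ norm $O((n+1)^3)$, while \eqref{Ybound} gives
\begin{gather}\label{ebound}
\|e_n\|_{C^3}\lesssim\nu(n+1)^{-7},\qquad s_n'(0)=n+c+O\big(\nu(n+1)^{-9}\big).
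\end{gather}
For $n\ge1$, the factor $1/((1-\rho_n)s_n'(0))$ thus differs from $1/(n+c)$ by $O(\nu n^{-11})$. Hence $\|r_n\|_*\lesssim\nu n^{-2}$ for $n\ge1$, and likewise $\|r_0-r_0^0\|_*\lesssim\nu$.

In the upper half-plane, the function $G_c(\omega)=\sum_{n\ge0}e^{i(n+c)\omega}/(n+c)$ has the derivative $ie^{ic\omega}/(1-e^{i\omega})$. This differs from $-1/\omega$ by a function holomorphic in $|\omega|<2\pi$. Integrating from $\omega=i$ and using Abel's theorem, one finds for real $\omega$ that
\begin{gather*}
G_c(\omega)=-\log|\omega|+\frac{i\pi}2\sgn\omega+\gamma(c,\omega),\qquad0<|\omega|<2\pi,
\end{gather*}
with $\gamma$ smooth on $(0,\infty)\times(-2\pi,2\pi)$. Put $\eta(t)=\delta(t)-\delta'(0)t$. By \eqref{sines}, we have $\K=L+J+R$ at the regular points of $\Omega$, where
\begin{gather*}
L=\frac18\sum_\ep[\ep]\sin(\ep\cdot\eta)\log|\ep\cdot\theta|,\qquad
J=-\frac\pi{16}\sum_\ep[\ep]\cos(\ep\cdot\eta)\sgn(\ep\cdot\theta),\\
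R=-\frac18\sum_\ep[\ep]\im\big(e^{i\,\ep\cdot\eta}\gamma(c,\ep\cdot\theta)\big)+\sum_{n\ge0}r_n.
\end{gather*}
The function $R$ is odd in each variable, and
\begin{gather}\label{R}
\|R^0\|_*\lesssim1,\qquad\|R-R^0\|_*\lesssim\nu,\qquad\text{whence}\qquad|R-R^0|\lesssim\nu\theta\varphi\psi.
\end{gather}

The functions $\eta^0$ and $\zeta=\eta-\eta^0$ are odd and have zero derivative at $0$. For $0\le k\le3$ and $|t|\le\pi$, their $k$-th derivatives are therefore $O(|t|^{3-k})$ and $O(\nu|t|^{3-k})$, respectively. Keeping $\psi$ fixed, we define
\begin{gather*}
A(t_1,t_2)=\sin\big(\eta(t_1)+\eta(t_2)+\eta(\psi)\big)-\sin\big(\eta^0(t_1)+\eta^0(t_2)+\eta^0(\psi)\big),
\end{gather*}
so that
\begin{gather}\label{LL}
L-L^0=\frac14\sum_{\ep_1,\ep_2}\ep_1\ep_2A(\ep_1\theta,\ep_2\varphi)\log|\psi+\ep_1\theta+\ep_2\varphi|.
\end{gather}
The function $A$ is the product of $\zeta(t_1)+\zeta(t_2)+\zeta(\psi)$ and a function whose derivatives of order at most $3$ in each variable are $O(1)$. Consequently,
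\begin{alignat}{2}
|\partial_1^i\partial_2^jA(t_1,t_2)|&\lesssim\nu\psi^{3-i-j}&\qquad&\text{for } |t_1|,|t_2|\le\psi,\ \ i,j\le3,\label{A1}\\
|A(t_1,-\varphi)|&\lesssim\nu\varphi^2(\theta+\tau)&&\text{for } |t_1|\le\theta,\ \ \psi\le3\varphi.\label{A2}
\end{alignat}
For the second bound, note that $|\zeta(\psi)-\zeta(\varphi)|\lesssim\nu\varphi^2(\psi-\varphi)$ and $\psi-\varphi\le\theta+\tau$. The coefficients of $L^0$ obey the same bounds with $\nu$ replaced by $1$.

\subsection{Inside the tetrahedron}

Suppose that $\psi<\theta+\varphi$. Then $\tau\le\theta\le\pi/2$ and $\psi\le2\varphi$. In \eqref{LL}, the arguments $\psi+\varphi\pm\theta$ lie in $[\psi,3\psi]$, and $\psi+\theta-\varphi$ lies in $[\theta,2\theta]$. By \eqref{A1} and \eqref{A2}, these three terms are $O(\nu)$, and the corresponding terms of $L^0$ are $O(1)$. Also $J^0=O(1)$ and $J-J^0=O(\nu)$. Together with \eqref{R}, this gives
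\begin{gather}
|D|\lesssim\nu\big(1+\theta\varphi^2|\log\tau|\big),\label{Din}\\
\K^0=\frac14\sin\big(\eta^0(\theta)+\eta^0(\varphi)-\eta^0(\psi)\big)\log\frac1\tau+O(1).\nonumber
\end{gather}
The argument of the last sine is $\delta^0(\theta)+\delta^0(\varphi)-\delta^0(\theta+\varphi)+O(\tau)$. We apply \eqref{defect}, and use the inequalities $\sin(\theta+\varphi)\ge\sin\psi-\tau\ge\sin\varphi-\tau$ and the boundedness of $\tau\log\tau$. It follows that
\begin{gather*}
a\theta\varphi^2|\log\tau|\lesssim\K^0+1.
\end{gather*}
By \eqref{Z} and Theorem~\ref{KM}, one has $\K^0\gtrsim1$ in $\Delta$. Hence \eqref{Din} implies \eqref{goal}.

\subsection{Outside the tetrahedron}

Suppose now that $\psi=\theta+\varphi+\tau$ with $\tau>0$. We distinguish four cases and define a comparison function $M$ in each:
\begin{alignat*}{3}
&\text{(a)}\quad&&\psi\ge3\pi/4,&\qquad M&=\theta^3\varphi^3(\pi-\psi)^3,\\
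&\text{(b)}&&\psi<3\pi/4,\quad\varphi\le\tau,&M&=\theta^3\varphi^3/\tau^3,\\
&\text{(c)}&&\psi<3\pi/4,\quad\theta\le\tau<\varphi,&\qquad M&=\theta^3\varphi^2/\tau^2,\\
&\text{(d)}&&\psi<3\pi/4,\quad\tau<\theta,&M&=\theta\varphi^2\log(3\theta/\tau).
\end{alignat*}
It will be shown that $\K^0\gtrsim aM$ and $|D|\lesssim\nu M$.

We first treat the lower bound. Let $s\ge1$. One has $\sin t\ge2t/\pi$ on $[0,\pi/2]$ and $y\cosh y-\sinh y\gtrsim y^3e^y/(1+y)^2$ for $y>0$. Thus \eqref{xi} gives
\begin{gather}\label{xilow}
\xi(t)\sinh\pi s\gtrsim\frac{(st)^3e^{st}}{(1+st)^2},\qquad0<t\le\frac\pi2.
\end{gather}
For $\psi<3\pi/4$, restricting the integral for $\xi^*$ to a short interval gives
\begin{gather*}
\xi^*(\psi)\ge\frac{1+s^2}{\sinh\pi s}\int_\psi^{\psi+1/(2s)}\sinh\big(s(\pi-t)\big)\sin t\,dt\gtrsim(1+s\psi)e^{-s\psi}.
\end{gather*}
We insert these bounds in \eqref{Z}, \eqref{Zint} and \eqref{Fout}, noting that $c^0((c^0)^2-1)\ge4a$. In case (a), we apply \eqref{xilow} to $\theta$, $\varphi$ and $\pi-\psi$, and the range $1\le s\le2$ yields $\K^0\gtrsim aM$. In the other cases, since $\psi\ge\varphi$,
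\begin{gather*}
\K^0\gtrsim a\theta^3\varphi^3\int_1^\infty\frac{s^2e^{-s\tau}\,ds}{(1+s\theta)^2(1+s\varphi)}.
\end{gather*}
The bound $\K^0\gtrsim aM$ comes from the range $\pi/\tau\le s\le2\pi/\tau$ in cases (b) and (c), and from the range $\pi/\theta\le s\le3\pi/\tau$ in case (d).

The upper bound relies on a cancellation that holds for every $V$. Consider the part of $\Omega$ where $|\theta_1|+|\theta_2|<\theta_3\le\pi$. There, $\K=L+J+R$ has continuous derivatives of order up to $3$ in each variable. We claim that
\begin{gather}\label{vanish}
\K=\partial_1\K=\partial_1^2\K=0\qquad\text{at}\quad\theta_1=0.
\end{gather}
The first and third equalities hold because $\K$ is odd in $\theta_1$. For the second, take continuous functions $f$ and $g$ supported in small disjoint neighbourhoods of two points $0<\theta_2<\theta_3<\pi$. Then
\begin{gather*}
\iint\K(\theta_1,t_2,t_3)f(t_2)g(t_3)\,dt_2\,dt_3=\sum_{n\ge0}\frac{u_n(\theta_1)}{u_n'(0)}\int_0^\pi u_nf\int_0^\pi u_ng.
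\end{gather*}
The functions $u_n'/u_n'(0)$ are uniformly bounded, so the series may be differentiated termwise. By Parseval's identity, its derivative at $\theta_1=0$ is $\frac\pi2\int fg=0$. This proves \eqref{vanish}, the remaining values of $\theta_2$ and $\theta_3$ following by oddness and continuity. The function $\K(\theta_1,\theta_2,\pi-\theta_3)$ is symmetric in its three arguments, so the same vanishing occurs at $\theta_2=0$ and at $\theta_3=\pi$. All of this applies to $\K^0$ as well, and hence to $D$.

In case (a), one has $\theta,\varphi\le\pi/4$. On the box $[-\pi/4,\pi/4]^2\times[3\pi/4,\pi]$, all $|\ep\cdot\theta|$ are at least $\pi/4$, and so $|\partial_1^3\partial_2^3\partial_3^3D|\lesssim\nu$. Taylor's formula in the three variables gives $|D|\lesssim\nu M$.

For the remaining cases, we separate $\log\psi$ from the logarithms in \eqref{LL}. For $|t_1|\le\theta$ and $|t_2|\le\varphi$, one obtains
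\begin{gather*}
D(t_1,t_2,\psi)=\frac14\sum_{\ep_1,\ep_2}\ep_1\ep_2\,\ell(\ep_1t_1,\ep_2t_2)+(E-E^0)+(R-R^0),
\end{gather*}
where
\begin{gather*}
\ell(t_1,t_2)=A(t_1,t_2)\log\frac{\psi+t_1+t_2}\psi,\\
E=\sin\eta(t_1)\sin\eta(t_2)\Big(\frac\pi2\cos\eta(\psi)-\sin\eta(\psi)\log\psi\Big).
\end{gather*}
Since $\psi^3\log\psi$ is bounded, the derivatives of $E-E^0$ of order at most $3$ in each of $t_1$, $t_2$ are $O(\nu)$. Moreover, $|E-E^0|\lesssim\nu\theta^3\varphi^3$.

In case (b), one has $\psi\le3\tau$, so that $\psi+t_1+t_2\in[\psi/3,2\psi]$. By \eqref{A1} and the Leibniz rule, $|\partial_1^3\partial_2^3D|\lesssim\nu\psi^{-3}\le\nu\tau^{-3}$. Taylor's formula in the first two variables gives $|D|\lesssim\nu M$.

In cases (c) and (d), one has $\psi\le3\varphi$. Since $\psi+t_1+\varphi\in[\psi,3\psi]$, it follows from \eqref{A1} that
\begin{gather}\label{easy}
|\partial_1^i\ell(t_1,\varphi)|\lesssim\nu\varphi^{3-i},\qquad i\le3.
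\end{gather}
In case (c), one has in addition $\psi+t_1-\varphi\in[\tau,3\tau]$. Using \eqref{A2} for $A$ and \eqref{A1} for its derivatives, we find
\begin{gather*}
|\partial_1^3\ell(t_1,-\varphi)|\lesssim\nu\Big(\frac{\varphi^2\tau}{\tau^3}+\frac{\varphi^2}{\tau^2}+\frac\varphi\tau+\log\frac{3\varphi}\tau\Big)\lesssim\nu\frac{\varphi^2}{\tau^2}.
\end{gather*}
Thus $|\partial_1^3D(t_1,\varphi,\psi)|\lesssim\nu\varphi^2/\tau^2$, and Taylor's formula in the first variable gives $|D|\lesssim\nu M$.

In case (d), the terms $E-E^0$, $R-R^0$ and $\ell(\theta,\varphi)-\ell(-\theta,\varphi)$ are $O(\nu\theta\varphi^2)$, by \eqref{R} and \eqref{easy}. What remains is
\begin{gather*}
\ell(\theta,-\varphi)-\ell(-\theta,-\varphi)=\big(A(\theta,-\varphi)-A(-\theta,-\varphi)\big)\log\frac{2\theta+\tau}\psi+A(-\theta,-\varphi)\log\frac{2\theta+\tau}\tau.
\end{gather*}
The first coefficient is the difference between $2\sin\eta(\theta)\cos(\eta(\psi)-\eta(\varphi))$ and its value for $V=0$, and is hence $O(\nu\theta^3)$. The first term is then $O(\nu\theta^3\log(3\varphi/\theta))=O(\nu\theta\varphi^2)$. The second term is $O(\nu M)$ by \eqref{A2}. This completes the proof of \eqref{goal}.

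\subsection{Linearization coefficients and the stability theorem}

Szwarc's criterion \cite{Szw} contains the following statement. Suppose that $xP_n=(1-\alpha_n)P_{n+1}+\alpha_nP_{n-1}$, where $\alpha_0=0<\alpha_1$ and the sequence $\alpha_n$ is nondecreasing and bounded by $1/2$. Then each product $P_mP_n$ is a combination of the $P_k$ with nonnegative coefficients.

By Section~\ref{s2}, the leading coefficient of $p_n$ is proportional to $2^n\sqrt{1-\rho_n}$, and $p_n(1)$ is proportional to $s_n'(0)/\sqrt{1-\rho_n}$. With \eqref{ebound}, this gives
\begin{gather*}
\alpha_n=\frac{s_{n-1}'(0)}{2s_n'(0)}=\frac12-\frac1{2(n+c)}+O\big(\nu n^{-10}\big),\qquad n\ge1.
\end{gather*}
For small $\nu$, this sequence increases to $1/2$, and the criterion applies. We can now state the central result of the paper.

\begin{theorem}\label{stable}
For every $a_1\in(0,1)$ there is $\kappa>0$ with the following property. Let $0<a\le a_1$, and let $V$ be a real function with $\|V\|_{C^{14}[-1,1]}\le\kappa a$. Then
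\begin{enumerate}\itemsep=0pt
\item the weight $w_ae^V$ has the hypergroup property at $1$, provided that $V$ is even;
\item the weight $\widetilde w_ae^V$ has the hypergroup property at $1$, with no condition of parity.
\end{enumerate}
In both cases, the linearization coefficients of the $P_n$ are nonnegative.
\end{theorem}

\begin{proof}
For even $V$ and small $\kappa$, the estimate \eqref{goal} gives $\K\ge\K^0/2>0$ at all regular points. Proposition~\ref{crit} and Szwarc's criterion then settle the first case. After decreasing $\kappa$, the second case follows from the first, applied to $V(2x^2-1)$, by the quadratic map.
\end{proof}

For OPs whose measure has a compact interval as its support, \eqref{PF} implies that the Markov sequences are the mixtures of the sequences $(P_n(x))_n$ \cite{BH,CGL}. We thus obtain an analogue of the theorems of Bochner and Gasper.

\begin{corollary}
For the weights of Theorems~$\ref{KM}$ and~$\ref{stable}$, the map $p_n\mapsto\lambda_np_n$ defines a Markov operator if and only if $\lambda_n=\int P_n\,dm$ for a probability measure $m$ on $[-1,1]$. This measure is unique.
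\end{corollary}

\section{The phase condition}\label{s5}

In this section we obtain obstructions to the hypergroup property. They show that Theorem~\ref{stable} cannot hold at $a=0$ with a neighbourhood of fixed size, nor at $a=1$, and that its parity assumption is needed.

Consider a kernel of the form \eqref{rough}. The sum $\sum_{n\ge1}e^{in\omega}/n$ differs from $-\log|\sin(\omega/2)|$ by a bounded function. By \eqref{sines}, one has locally
\begin{gather*}
\K=\frac18\sum_\ep[\ep]\sin(\ep\cdot\delta)\log\Big|\sin\frac{\ep\cdot\theta}2\Big|+O(1).
\end{gather*}
Fix $\theta,\varphi\in(0,\pi)$ with $\theta+\varphi\ne\pi$. Let $\psi$ tend to $\theta+\varphi$ if $\theta+\varphi<\pi$, and to $2\pi-\theta-\varphi$ otherwise. In each case, only one pair of equal terms can be unbounded. Since $\delta$ is odd and $2\pi$-periodic, the inequality $\K\ge0$ requires that
\begin{gather}\label{phase}
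(\pi-\theta-\varphi)\sin\big(\delta(\theta)+\delta(\varphi)-\delta(\theta+\varphi)\big)\ge0,\qquad\theta,\varphi\in(0,\pi).
\end{gather}

\begin{proposition}\label{nec}
Let $W\in C^{14}[-1,1]$, and let $\delta$ be as in Section~$\ref{s2}$.
\begin{enumerate}\itemsep=0pt
\item If $(1-x^2)^{1/2}e^W$ has the hypergroup property, then $W$ is even and $\delta(\theta+\varphi)\le\delta(\theta)+\delta(\varphi)$ for $\theta,\varphi\ge0$, $\theta+\varphi\le\pi$. In particular, $\delta(\pi/4)\ge0$.
\item If $(1-x^2)^{-1/2}e^W$ has the hypergroup property, then $W$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
After a reflection, we may take $e=1$. In the first case, \eqref{phase} forces $\sin(\delta(\theta)+\delta(\pi-\theta))=0$. By continuity, $\delta(\pi-\theta)=-\delta(\theta)$, so that $W_j=0$ for odd $j$. On the triangle $\theta+\varphi\le\pi$, the continuous function $\delta(\theta)+\delta(\varphi)-\delta(\theta+\varphi)$ vanishes at the origin and has a nonnegative sine. Its values hence lie in $[0,\pi]$. Finally, $2\delta(\pi/4)\ge\delta(\pi/2)=0$.

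In the second case, Szeg\H{o}'s formula \cite[Theorem~12.1.4]{Sze} gives $P_n(\cos\theta)=\Lambda(\theta)\cos(n\theta+\delta(\theta))+o(1)$ uniformly on $[0,\pi]$, with $\Lambda$ positive and continuous. Let $\theta,\varphi>0$ and $\theta+\varphi<\pi$. Multiplying \eqref{PF} by $e^{-in(\theta+\varphi)}$ and taking the Ces\`aro limit in $n$, one finds
\begin{gather*}
\tfrac14\Lambda(\theta)\Lambda(\varphi)e^{i(\delta(\theta)+\delta(\varphi))}=\tfrac12\Lambda(\theta+\varphi)e^{i\delta(\theta+\varphi)}\,m_{\cos\theta,\cos\varphi}\big(\{\cos(\theta+\varphi)\}\big).
\end{gather*}
Thus $\delta$ is additive modulo $2\pi$, and by continuity it is linear on $[0,\pi]$. Since $\delta(0)=\delta(\pi)=0$, it vanishes, and $W$ is constant.
\end{proof}

\section{Applications to three families of OPs}\label{s6}

We now combine the sufficient and the necessary conditions for the free Meixner laws, the continuous $q$-ultraspherical polynomials and the exponentially deformed Chebyshev weights.

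\subsection{Free Meixner polynomials}

A free Meixner law with infinite support is a measure whose Jacobi matrix has constant diagonals, apart from the first diagonal and first off-diagonal entries \cite{CT,SY}. The semicircle, arcsine, Marchenko--Pastur and Kesten--McKay laws are examples. After an affine change of variable, the orthonormal polynomials are
\begin{gather*}
p_n=\frac{U_n+h_1U_{n-1}+h_2U_{n-2}}{\sqrt{1-h_2}}=\frac{\im\big(z^{n+1}\bar h\big)}{\sqrt{1-h_2}\,\sin\theta},\qquad n\ge1,
\end{gather*}
where $U_{-1}=0$ and $h=1+h_1z+h_2z^2$ is a real polynomial with $h_2<1$. The measure consists of a density that is positive on $(-1,1)$ and of at most two atoms outside $[-1,1]$ \cite{CT,SY}. Note that
\begin{gather}\label{ends}
p_n(\pm1)=(\pm1)^n\,\frac{nh(\pm1)+1-h_2}{\sqrt{1-h_2}},\qquad n\ge1.
\end{gather}

Suppose that the hypergroup property holds. The point $e$ is an extreme point of the support and is not isolated. After a reflection, we may therefore assume that $e=1=\max X$. Then $p_n(1)>0$ for all $n$, and so $h(1)\ge0$. If $h(1)=0$, the bound $|P_n(-1)|\le1$ and \eqref{ends} force $h(-1)=0$. Hence $h=1-z^2$, which corresponds to the arcsine law.

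If $h(1)>0$, the coefficients in \eqref{K} are $O(1/n)$ for $x,y\in(-1,1)$. On $(-1,1)^3$, the kernel is a positive multiple of an expression \eqref{rough} with $e^{i\delta}=\bar h/|h|$. Thus \eqref{phase} holds. When $h=(1-bz)(1-b'z)$ with $b,b'$ real, two applications of \eqref{triple} give
\begin{gather*}
\im\big(h(z_1)h(z_2)h(z_3)\big)=-4(1-h_2)\,\mathsf{S}\,\big(h_1h(-1)+8h_2\mathsf{C}\big).
\end{gather*}
Both sides are polynomials in $h_1$ and $h_2$, so the identity holds in general. Here $\mathsf{S}>0$, while $\mathsf{C}$ has the sign of $\pi-\theta-\varphi$. Condition \eqref{phase} thus reads $\mathsf{C}\,(h_1h(-1)+8h_2\mathsf{C})\le0$. Since $\mathsf{C}$ takes all values near $0$, we obtain
\begin{gather*}
h_1h(-1)=0,\qquad h_2\le0.
\end{gather*}
With $a=-h_2$, this means that $h=1-az^2$ or $h=(1+z)(1-az)$, where $0\le a<1$.

\begin{theorem}
A free Meixner law with infinite support has the hypergroup property if and only if it is an affine image of a law on $[-1,1]$ with density proportional to $w_a$ or to $\widetilde w_a$, for some $a\in[0,1]$.
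\end{theorem}

\begin{proof}
The polynomials $h$ found above correspond to these densities. Conversely, Theorem~\ref{KM} covers $a<1$. For $a=1$, both densities give the arcsine law, for which \eqref{PF} is the product formula of the cosine.
\end{proof}

\subsection{Continuous $q$-ultraspherical polynomials}

For $-1<\beta,q<1$, the Rogers polynomials $C_n(x;\beta|q)$ are orthogonal with respect to the measure $|(z^2;q)_\infty/(\beta z^2;q)_\infty|^2d\theta$ \cite{GR}. In the notation of Section~\ref{s2}, one has
\begin{gather*}
h=\frac{(\beta z^2;q)_\infty}{(qz^2;q)_\infty}=\exp\Big({-\sum_{j\ge1}}\frac{\beta^j-q^j}{1-q^j}\,\frac{z^{2j}}j\Big),\qquad
\delta\Big(\frac\pi4\Big)=\sum_{k\ge0}\big(\arctan\beta q^k-\arctan q^{k+1}\big).
\end{gather*}
The last sum vanishes at $\beta=q$, and its derivative in $\beta$ is $\sum_kq^k/(1+\beta^2q^{2k})$. This derivative is positive, since for $q<0$ the terms alternate and decrease in modulus. Hence $\delta(\pi/4)<0$ when $\beta<q$.

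Let now $q<\beta\le\beta_1$, where $\beta_1\in(0,1)$ is fixed, and put $a=(\beta-q)/(1-q)$. The weight is proportional to $w_ae^V$, with
\begin{gather*}
\frac{V(x)}a=2\sum_{j\ge2}\Big(\frac{1-q}{1-q^j}\sum_{i=0}^{j-1}\beta^{j-1-i}q^i-a^{j-1}\Big)\frac{T_{2j}(x)}j.
\end{gather*}
Choose $a_1\in(\beta_1,1)$. For small $|q|$, the numbers $|q|$, $|\beta|$ and $a$ are at most $a_1$, so the $j$-th bracket is $O(ja_1^{j-1})$. Each bracket tends to $0$ as $q\to0$, uniformly in $\beta$, and $\|T_{2j}\|_{C^{14}}$ grows polynomially in $j$. Therefore $\|V\|_{C^{14}}/a\to0$ uniformly in $\beta$.

\begin{theorem}
The polynomials $C_n(x;\beta|q)$ do not have the hypergroup property if $-1<\beta<q<1$. For every $\beta_1\in(0,1)$ there is $q_0>0$ such that they have this property whenever $|q|\le q_0$ and $q\le\beta\le\beta_1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{nec} when $\beta<q$ and Theorem~\ref{stable} when $\beta>q$. For $\beta=q$, the weight is $w_0$.
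\end{proof}

In particular, the continuous $q$-Hermite polynomials ($\beta=0$) have the hypergroup property for small negative $q$, and for no $q\in(0,1)$. The continuous $q$-Legendre polynomials ($\beta=q^{1/2}$) have it for small positive $q$.

\subsection{Exponential weights}

The weight $\sqrt{1-x^2}\,e^{tx^2}$ has the phase $\delta=(t/4)\sin2\theta$. By Proposition~\ref{nec}, it does not have the hypergroup property for $t<0$. For small $t>0$, it is proportional to $w_ae^V$ with $a=t/4$ and $V=-2\sum_{j\ge2}a^jT_{2j}/j$. Since $\|V\|_{C^{14}}=O(a^2)$, Theorem~\ref{stable} applies. The weights
\begin{gather*}
\sqrt{1-x^2}\,e^{tx^2}\qquad\text{and}\qquad\sqrt{\frac{1-x}{1+x}}\,e^{tx}
\end{gather*}
thus have the hypergroup property for all sufficiently small $t>0$, the second one by the quadratic map.

\section{Conclusion}

We have shown that positive product formulas on an interval are not confined to the Jacobi polynomials and their quadratic transforms. An explicit kernel was found for the Kesten--McKay polynomials, and its positivity was seen to survive perturbations that depend on an arbitrary function. In these new examples, the measures $m_{x,y}$ with $|x|,|y|<1$ are supported on the whole interval. The convolutions are therefore nonlocal, which is why they escape the characterization of Connett and Schwartz.

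Theorem~\ref{stable} is local, and no attempt was made to optimize the constant $\kappa$ or the order of smoothness. A description of all weights with the hypergroup property is not obtained here. In particular, we do not know whether the Rogers polynomials have this property throughout the range $0\le q\le\beta<1$, nor whether a similar stability occurs for other exponents at the endpoints.

\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{Ask} Askey R., \emph{Orthogonal polynomials and special functions}, SIAM, Philadelphia, 1975.

\bibitem{BH} Bakry D., Huet N., The hypergroup property and representation of Markov kernels, in S\'eminaire de Probabilit\'es XLI, \emph{Lecture Notes in Math.}, Vol.~1934, Springer, Berlin, 2008, 295--347, math/0601605.

\bibitem{Bax} Baxter G., A convergence equivalence related to polynomials orthogonal on the unit circle, \emph{Trans. Amer. Math. Soc.} \textbf{99} (1961), 471--487.

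\bibitem{Boc} Bochner S., Positive zonal functions on spheres, \emph{Proc. Nat. Acad. Sci. USA} \textbf{40} (1954), 1141--1147.

\bibitem{CGL} Carlen E.A., Geronimo J.S., Loss M., On the Markov sequence problem for Jacobi polynomials, \emph{Adv. Math.} \textbf{226} (2011), 3426--3466, arXiv:0805.1046.

\bibitem{Car} Cartier P., Harmonic analysis on trees, \emph{Proc. Sympos. Pure Math.}, Vol.~26, Amer. Math. Soc., Providence, RI, 1973, 419--424.

\bibitem{Chi} Chihara T.S., \emph{An introduction to orthogonal polynomials}, Gordon and Breach, New York, 1978.

\bibitem{CT} Cohen J.M., Trenholme A.R., Orthogonal polynomials with a constant recursion formula and an application to harmonic analysis, \emph{J. Funct. Anal.} \textbf{59} (1984), 175--184.

\bibitem{CS1} Connett W.C., Schwartz A.L., Product formulas, hypergroups, and the Jacobi polynomials, \emph{Bull. Amer. Math. Soc.} \textbf{22} (1990), 91--96.

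\bibitem{CS2} Connett W.C., Schwartz A.L., Subsets of $\mathbb{R}$ which support hypergroups with polynomial characters, \emph{J. Comput. Appl. Math.} \textbf{65} (1995), 73--84.

\bibitem{Gas1} Gasper G., Positivity and the convolution structure for Jacobi series, \emph{Ann. of Math.} \textbf{93} (1971), 112--118.

\bibitem{Gas2} Gasper G., Banach algebras for Jacobi series and positivity of a kernel, \emph{Ann. of Math.} \textbf{95} (1972), 261--280.

\bibitem{GR} Gasper G., Rahman M., \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, Cambridge, 2004.

\bibitem{GC} Geronimo J.S., Case K.M., Scattering theory and polynomials orthogonal on the real line, \emph{Trans. Amer. Math. Soc.} \textbf{258} (1980), 467--494.

\bibitem{Kes} Kesten H., Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} \textbf{92} (1959), 336--354.

\bibitem{Koo} Koornwinder T.H., Positive convolution structures associated with quantum groups, in Probability Measures on Groups X, Plenum, New York, 1991, 249--268.

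\bibitem{Lai} Laine T.P., The product formula and convolution structure for the generalized Chebyshev polynomials, \emph{SIAM J. Math. Anal.} \textbf{11} (1980), 133--146.

\bibitem{McK} McKay B.D., The expected eigenvalue distribution of a large regular graph, \emph{Linear Algebra Appl.} \textbf{40} (1981), 203--216.

\bibitem{RV} Rahman M., Verma A., Product and addition formulas for the continuous $q$-ultraspherical polynomials, \emph{SIAM J. Math. Anal.} \textbf{17} (1986), 1461--1474.

\bibitem{SY} Saitoh N., Yoshida H., The infinite divisibility and orthogonal polynomials with a constant recursion formula in free probability theory, \emph{Probab. Math. Statist.} \textbf{21} (2001), 159--170.

\bibitem{Sze} Szeg\H{o} G., \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{Szw} Szwarc R., Orthogonal polynomials and a discrete boundary value problem.~I, \emph{SIAM J. Math. Anal.} \textbf{23} (1992), 959--964.

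\bibitem{Voi} Voit M., A product formula for orthogonal polynomials associated with infinite distance-transitive graphs, \emph{J. Approx. Theory} \textbf{120} (2003), 337--354.

\end{thebibliography}
\end{document}
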